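\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\mA{{\mathbb A}}
\def\mC{{\mathbb C}}
\def\mF{{\mathbb F}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\fS{{\mathfrak S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A surface with $p_g=0$, $K^2=6$ and $H_1=\mZ/2\mZ$]
      {A complex surface of general type with $p_g=0$, $K^2=6$ and
       $H_1=\mZ/2\mZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J29; Secondary 14J27, 14F35}

\keywords{Dolgachev surface, vanishing cycle, surface of general type}

\maketitle

 H.~Park, J.~Park and D.~Shin~\cite{PPS} used a $\mQ$-Gorenstein smoothing to
 obtain a minimal surface of general type with $p_g=0$, $K^2=3$ and
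 $H_1=\mZ/2\mZ$, and H.~Park~\cite{Pa} reached $K^2=4$ in the same way.
 In this paper we raise the value of $K^2$ to $6$. Their method depends on the
 vanishing of an obstruction space, and so it is not available here: a surface
 of general type with $p_g=0$ and $K^2=6$ has $h^2(T)\ge\chi(T)=2$.
 We use a Galois cover instead, following Keum's construction~\cite{Ke} of a
 fake projective plane from Ishida's elliptic surface~\cite{Is}.

 Everything rests on one elliptic surface $Z$, which we give by equations.
 It has multiple fibers of multiplicities $2$ and $4$, and it contains a
 $(-3)$-curve disjoint from a configuration $A_5+A_2+A_1$ of $(-2)$-curves.
 Let $X$ be the surface obtained by contracting these nine curves.
 The fundamental group of the smooth locus of $X$ has two generators, and we
 find a relation between them by following a single vanishing cycle.
 Together with the intersection form of $Z$, this relation yields a smooth
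 cover of $X$ of degree $18$ and determines its first homology group.
 All the computations can be checked by hand. We prove the following.

\begin{theorem}
\label{thm-main}
 The invariants $p_g=0$, $K^2=6$ and $H_1=\mZ/2\mZ$ are realized by a minimal
 complex surface $S$ of general type. Moreover $K_S$ is ample, the group
 $\fS_3\times\mZ/3\mZ$ acts faithfully on $S$, and $\pi_1(S)$ maps onto the
 symmetric group $\fS_3$.
\end{theorem}

\subsubsection*{Remark}
 Surfaces of general type with $p_g=0$ and $H_1=\mZ/2\mZ$ were constructed for
 $K^2=1,2,3,4$ in \cite{Ba}, \cite{LP}, \cite{PPS}, \cite{Pa}, respectively;
 see also \cite{KLP} and the survey~\cite{BCP}. To our knowledge no example
 with $K^2\ge 6$ was known. The closest recent result is Szab\'o's simply
 connected surface with $p_g=0$ and $K^2=6$~\cite{Sz}, which covers a numerical
 Godeaux surface with singularities $A_5+A_2+A_1$. That paper and the paper of
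 Borisov and Rito~\cite{BR} also study the smooth locus of a singular surface
 through the monodromy of a pencil, in their case of genus four and by computer.
 Equations for the elliptic surfaces related to fake projective planes were
 found in \cite{BK} and~\cite{Bo}. We do not determine $\pi_1(S)$, and we do
 not settle whether $H_1=\mZ/2\mZ$ occurs with $p_g=0$ and $K^2\ge7$.

\section{Main construction}

 Put
\[
 A(u)=\tfrac{54}{5}(7u^2-32),\quad B(u)=3u^2+82u+192,\quad
 C(u)=\tfrac15(32u^4+2061u^2-44928),
\]
 and let $V\subset\mA^1\times\mP^3$, with coordinates $(u;v:z_1:z_2:w)$, be
 defined by
\begin{equation}
\label{eq-V}
\begin{aligned}
 z_1z_2&=uvw+A(u)v^2,\\
 \tfrac{5}{27}w^2&=(3+u)z_1^2+(3-u)z_2^2+2B(u)vz_1+2B(-u)vz_2+C(u)v^2.
\end{aligned}
\end{equation}
 We write $V_u$ for the fiber over $u$. The surface $V$ has the involution
\[
 \iota(u;v:z_1:z_2:w)=(-u;v:z_2:z_1:-w).
\]
 The fiber $V_0$ is given by
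\[
 z_1z_2=-\tfrac{1728}{5}v^2,\qquad
 \tfrac5{27}w^2=3(z_1+z_2+144v)(z_1+z_2-16v).
\]
 It is a double cover of a smooth conic with four distinct branch points, so it
 is smooth. It misses the two lines $\{z_1-z_2=w=0\}$ and $\{z_1+z_2=v=0\}$,
 so $\iota$ acts freely on $V$.

 For $u\neq0$ the first equation in \eqref{eq-V} defines a smooth quadric,
 which the functions $z=z_1/v$ and $y=z_2/v$ identify with $\mP^1\times\mP^1$.
 On it $V_u$ is the curve $\alpha y^2-2\beta y+\gamma=0$ of bidegree $(2,2)$,
 where
\begin{gather*}
 \alpha=\tfrac5{27}z^2-u^2(3-u),\qquad \beta=\tfrac5{27}A(u)z+u^2B(-u),\\
 \gamma=\tfrac5{27}A(u)^2-u^2\bigl((3+u)z^2+2B(u)z+C(u)\bigr).
\end{gather*}
 Expanding, one finds $135(\beta^2-\alpha\gamma)=u^2f_1f_2$ with
\begin{align*}
 f_1&=5(z+3u-8)^2+32(u-4)^3,\\
 f_2&=5(u+3)z^2+270(3u+8)z+27(u^4+9u^3-123u^2-80u-192),
\end{align*}
 and these two factors satisfy
\begin{align}
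 (u+3)f_2&=5\bigl((u+3)z+27(3u+8)\bigr)^2+27(u+4)^3(u^2-144),\label{eq-f2}\\
 \operatorname{Res}_z(f_1,f_2)&=25(u^2+240)^3(25u^2-144).\label{eq-res}
\end{align}
 Hence $V_u$ is smooth unless $u$ or $-u$ appears in the table below. For the
 values in the table, $f_1f_2$ has one double root and two simple roots.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 u & 12 & 12/5 & 4 & \sqrt{-240}\\ \hline
 \text{double root} & -396/5 & 148/25 & -4 & 72+33u/5\\
 \text{germ of the curve } f_1f_2=0 & \text{smooth} & A_1 & A_2 & A_5
\end{array}
\]
 The last row follows from the formula for $f_1$ and from \eqref{eq-f2} and
 \eqref{eq-res}. At none of these double roots does $\alpha$ vanish.
 Near these fibers $V$ is therefore the double cover of $\mA^1\times\mP^1$
 branched along $f_1f_2=0$. So each of the four fibers is irreducible with one
 node, and at that node $V$ is smooth or has a singularity $A_1$, $A_2$, $A_5$,
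 respectively. By the symmetry $\iota$ the same holds over $-u$.

 To compactify, substitute $u=x^{-2}$ and
 $(v:z_1:z_2:w)=(v':x^{-3}z_1':x^{-3}z_2':x^{-4}w')$, and multiply the equations
 \eqref{eq-V} by $x^6$ and $x^8$. This gives a family $V'$ over the $x$-line,
 whose fiber over $x=0$ is
\[
 T:\qquad z_1'z_2'=v'w',\qquad
 \tfrac5{27}w'^2=z_1'^2-z_2'^2+\tfrac{32}5v'^2 .
\]
 The function $\zeta=z_1'/v'$ presents $T$ as a smooth double cover of $\mP^1$
 branched at $\pm i\lambda$ and $\pm i\mu$, where $\lambda=\sqrt{27/5}$ and
 $\mu=\sqrt{32/5}$. The involution $\iota$ lifts to the automorphism
\[
 \theta(x;v':z_1':z_2':w')=(ix;v':-iz_2':-iz_1':-w')
\]
 of order $4$. The group $\langle\theta\rangle$ acts freely, because $T$ misses
 the lines $\{z_1'=z_2'=0\}$ and $\{v'=w'=0\}$ fixed by $\theta^2$.
 Gluing $V/\iota$ to $V'/\theta$ we get a compact surface $Y$ with an elliptic
 fibration $t=u^2=x^{-4}$. Let $Z$ be its minimal resolution and let $F$ be a
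 general fiber.

 The fibration on $Z$ is relatively minimal. It has multiple fibers with smooth
 support, of multiplicities $2$ and $4$, over $t=0$ and $t=\infty$. Its other
 singular fibers are of types $I_1$, $I_2$, $I_3$, $I_6$. Thus the Euler number
 is $e(Z)=12$, and the canonical bundle formula \cite[V.12]{BHPV} gives the
 numerical equivalence $K_Z\equiv\frac14F$. The fundamental group of a
 relatively minimal elliptic surface with positive Euler number is the orbifold
 fundamental group of its base \cite[II.2]{FM}. Hence $\pi_1(Z)=\mZ/2\mZ$ and
 $b_2(Z)=10$.

 The divisor $\{v=0\}$ of $V$ is the disjoint union of the affine line
\[
 \{v=z_2=0,\ 5w^2=27(3+u)z_1^2\}
\]
 and its image under $\iota$. Being a smooth Cartier divisor, it avoids the
 singular points of $V$. Near $T$ the divisor $\{v'=0\}$ consists of four
 disjoint sections, which $\theta$ permutes cyclically. These divisors therefore
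 descend to a smooth rational curve $E\subset Z$ with $E\cdot F=4$, disjoint
 from the exceptional curves of $Z\to Y$. In particular $Z$ is projective.
 Since $K_Z\cdot E=1$, we have $E^2=-3$.

 Now contract $E$ and the eight exceptional curves of $Z\to Y$. The resulting
 surface $X$ has four cyclic quotient singularities
\[
 \tfrac13(1,1),\quad A_1,\quad A_2,\quad A_5,
\]
 whose local fundamental groups have orders $3$, $2$, $3$, $6$. The pull-back of
 $K_X$ is $K_Z+\frac13E\equiv\frac14F+\frac13E$. It has square $\frac13$, and it
 is positive on every curve that is not contracted. So $K_X$ is ample and
 $K_X^2=\frac13$. We denote by $X^0$ the smooth locus of $X$ and put
 $\Pi=\pi_1(X^0)$. Note that
\[
 e(X^0)=12-(2+2+3+6)=-1 .
\]

\begin{proposition}
\label{prop-relation}
 The group $\Pi$ is generated by two elements $a$, $b$ such that
\begin{equation}
\label{eq-relation}
 aba^2=bab^2
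\end{equation}
 and such that $[a,b]=aba^{-1}b^{-1}$ is a meridian of $E$. In particular
 $[a,b]^3=1$.
\end{proposition}

\begin{proof}
 \emph{Generators.}
 Let $T^0=T\setminus\{v'=0\}$. The part $N$ of $X^0$ lying over a small disk
 about $t=\infty$ has the homotopy type of the once-punctured torus
 $T^0/\theta$, and a loop around the puncture is a meridian of $E$.
 Let $V^0$ be the smooth locus of $V\setminus\{v=0\}$. All fibers of
 $V^0\to\mA^1$ are reduced and irreducible, so the fundamental group of a
 general fiber maps onto $\pi_1(V^0)$ \cite[Lemma~1.5]{No}.
 Hence $\pi_1(V^0/\iota)$ is generated by the loops in one general fiber and
 any one loop that does not lift to a loop in $V^0$. All of them can be chosen
 in $N$. As $V^0/\iota$ is Zariski open in $X^0$, the map
 $\pi_1(T^0/\theta)\to\Pi$ is surjective.

 \emph{A vanishing cycle.}
 The node of $V_{12}$ lies in $V^0$, so its vanishing cycle is trivial in $\Pi$.
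 We transport this cycle along the real interval $12<u<\infty$. There the
 branch points of $z\colon V_u\to\mP^1$ are
\begin{align*}
 r_1&=8-3u+i\sqrt{\tfrac{32}5(u-4)^3},\\
 r_2&=\frac{-27(3u+8)+i\sqrt{\frac{27}5(u+4)^3(u^2-144)}}{u+3}
\end{align*}
 and their complex conjugates. Of the four punctures $V_u\cap\{v=0\}$, two lie
 over $z=\infty$. The other two form a conjugate pair $p,\bar p$ with
\[
 z(p)=iu\sqrt{\tfrac{27}5(u-3)}.
\]
 So the branch points stay in the open left half-plane, and no puncture lies
 over that half-plane. Furthermore
\[
 \re(r_2-r_1)=\frac{3u^2-80u-240}{u+3}
\]
 changes sign exactly once, from negative to positive, at a point
 $u_0\in(29,30)$. At $u=u_0$ the point $r_2$ lies above $r_1$, because
\[
 \Bigl(\frac{\im r_2}{\im r_1}\Bigr)^2
 =\frac{27}{32}\Bigl(\frac{u+4}{u-4}\Bigr)^3\frac{u^2-144}{(u+3)^2}
 \ge\frac{27}{32}\Bigl(\frac{34}{26}\Bigr)^3\frac{697}{1089}>1 .
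\]

 For $12<u<u_0$ the vanishing cycle is the preimage of the segment
 $[r_2,\bar r_2]$. At $u=u_0$ this segment must be bent so as to pass to the
 left of $r_1$ and $\bar r_1$. It is then isotopic, inside the left half-plane
 and relative to the branch points, to the following arc $\delta_u$: go
 vertically up from $r_2$ to a very large circle about $0$, follow the circle
 through the negative real axis, and go vertically up to $\bar r_2$.
 The arc $\delta_u$ avoids $r_1$ and $\bar r_1$ for every $u\ge u_0$. So for
 all these $u$ the vanishing cycle is the preimage of $\delta_u$.

 \emph{Its class in $\pi_1(T^0/\theta)$.}
 Let $u\to\infty$ and use the coordinate $\zeta=u^{-3/2}z$. Then $r_1$ tends to
 $i\mu$, while $r_2$ and $z(p)$ both tend to $i\lambda$, and throughout we have
 $\re r_1<\re r_2<\re z(p)$. For large $u$ choose a homeomorphism of the
 $\zeta$-sphere which is close to the identity, commutes with conjugation,
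 fixes $\infty$, and near each branch point is the translation taking it to its
 limit. Its lift identifies $V_u$ with $T$. The point $p$ then lies over
 $\re\zeta>0$, close to the ramification point over $i\lambda$. Up to isotopy,
 $\delta_u$ runs up the imaginary axis from $i\lambda$, passes $i\mu$ on the
 side $\re\zeta>0$, passes $\infty$ on the side $\re\zeta<0$, and returns
 symmetrically to $-i\lambda$.

 The integral $\int_0^\zeta\bigl((s^2+\lambda^2)(s^2+\mu^2)\bigr)^{-1/2}ds$ maps
 the right half-plane onto a rectangle. After rescaling the two axes it gives
\[
 T=\mR^2/\langle(2,0),(0,4)\rangle ,
\]
 where $\zeta$ takes the values $0$, $\pm i\lambda$, $\pm i\mu$, $\infty$ at
 $(0,0)$, $(0,\pm1)$, $(1,\pm1)$, $(1,0)$. The two sheets over the right
 half-plane are $R=[0,1]\times[-1,1]$ and $R'=[-1,0]\times[1,3]$, and we choose
 the origin so that $p\in R$. The points of $T$ over real $\zeta$ are real.
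 Hence conjugation preserves $R$, and $\bar p\in R$ too.
 The punctures of $T^0$ are the points $(m,n)\in\mZ^2$ with $m+n$ odd.
 Since $\theta$ is a translation permuting them cyclically, $T/\theta$ is the
 quotient of $\mR^2$ by the lattice generated by $(1,1)$ and $(1,-1)$.
 The segments from the origin to $(1,1)$ and to $(1,-1)$ define free generators
 $a$ and $b$ of $\pi_1(T^0/\theta)$, and $[a,b]$ is a loop around the puncture.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.8,>=stealth]
 \fill[gray!20] (0,-1) rectangle (1,1);
 \fill[gray!20] (-1,1) rectangle (0,3);
 \node at (0.45,0) {$R$};
 \node at (-0.3,2.72) {$R'$};
 \foreach \m/\n in {-1/-2,1/-2,-2/-1,0/-1,2/-1,-1/0,1/0,-2/1,0/1,2/1,
                    -1/2,1/2,-2/3,0/3,2/3}
   \draw[fill=white] (\m,\n) circle (2.5pt);
 \draw[thick,->] (0,-2)--(1,-1);
 \draw[thick,->] (1,-1)--(2,0);
 \draw[thick,->] (2,0)--(1,1);
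 \draw[thick,->] (1,1)--(0,2);
 \draw[thick,->] (0,2)--(-1,1);
 \draw[thick,->] (-1,1)--(-2,2);
 \draw[thick,->] (-2,2)--(-1,3);
 \draw[thick,->] (-1,3)--(0,2);
 \fill (0,-2) circle (1.5pt) node[below] {\small $(0,-2)$};
\end{tikzpicture}
\caption{The vanishing cycle and the punctures}
\label{figure:cycle}
\end{figure}

 The preimage of $\delta_u$ follows the bottom, right and top sides of $R$, and
 then the bottom, left and top sides of $R'$. It goes around $(1,0)$ outside
 $R$ and around $(-1,2)$ outside $R'$. Because $p$ and $\bar p$ lie inside $R$,
 it passes above the puncture $(0,1)$ and below the puncture $(0,-1)$.
 So it is homotopic in $T^0$ to the polygon
\[
 (0,-2),\ (1,-1),\ (2,0),\ (1,1),\ (0,2),\ (-1,1),\ (-2,2),\ (-1,3),\ (0,2)
\]
 of Figure~\ref{figure:cycle}. This polygon represents
 $a^2b^{-2}a^{-1}b^{-1}ab$, which proves \eqref{eq-relation}.
\end{proof}

 We shall use the relation in the following way. Let $U$ be a
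 finite-dimensional representation of $\Pi$ over a field. A $1$-cocycle with
 values in $U$ is determined by its values $\xi$ and $\eta$ at $a$ and $b$, and
 \eqref{eq-relation} gives $D_a\xi=D_b\eta$, where
\[
 D_a=1-b+ab+aba,\qquad D_b=1-a+ba+bab .
\]
 If $U^\Pi=0$, the coboundaries form a space of dimension $\dim U$. Therefore
\begin{equation}
\label{eq-vanishing}
 H^1(\Pi,U)=0\quad\text{if $U^\Pi=0$ and $D_a$ or $D_b$ is invertible on $U$.}
\end{equation}

\begin{proposition}
\label{prop-cover}
 The group $H_1(X^0;\mZ)$ has order $12$. After exchanging $a$ and $b$ if
 necessary, there is a surjection
\[
 \varphi=(\sigma,\psi)\colon\Pi\to G=\fS_3\times\mZ/3\mZ
\]
 such that $\sigma(a)$ is a $3$-cycle, $\sigma(b)$ is a transposition and
 $\psi(a)=\psi(b)=1$. The four local fundamental groups of $X$ map injectively
 to $G$, and $\ker\varphi$ maps onto $\fS_3$.
\end{proposition}

\begin{proof}
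 Let $L$ be the lattice spanned by the nine contracted curves, and let $\bar L$
 be its saturation in the unimodular lattice $H_2(Z;\mZ)/\text{torsion}$ of
 rank $10$. Then $M=\bar L/L$ is an isotropic subgroup of
\[
 L^*/L=\mZ/3\mZ\oplus\mZ/2\mZ\oplus\mZ/3\mZ\oplus\mZ/6\mZ ,
\]
 whose summands are the four local groups. As $|M|^2$ divides $108$, the order
 of $M$ divides $6$. The group $M^\perp/M=\bar L^*/\bar L$ is cyclic, because
 the orthogonal complement of $L$ has rank one. Neither the $2$-part nor the
 $3$-part of $L^*/L$ is cyclic, so $M\cong\mZ/6\mZ$.

 Elements of $\bar L$ have integral intersection with $K_Z$. Hence $M$ projects
 to zero in the summand of $E$. The classes of order $2$ in the summands of
 $A_1$, $A_5$ have squares $-\frac12$, $-\frac32$ modulo $\mZ$, and the classes
 of order $3$ in the summands of $A_2$, $A_5$ have squares $-\frac23$,
 $-\frac43$. So none of these classes lies in $M$, and $M$ projects onto each
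 of the three summands $A_1$, $A_2$, $A_5$. The homology sequence of the pair
 $(Z,X^0)$, in which $H_2(Z,X^0;\mZ)=L^*$, gives
\[
 0\to L^*/\bar L^*=\Hom(M,\mQ/\mZ)\to H_1(X^0;\mZ)\to H_1(Z;\mZ)\to0 .
\]
 Thus $H_1(X^0;\mZ)$ has order $12$, and the local groups at $A_1$, $A_2$,
 $A_5$ embed in its cyclic subgroup $L^*/\bar L^*$ of order $6$. Let $\kappa$
 be the element of order $2$ of this subgroup.

 Let $\chi\colon\Pi\to\overline{\mF}_3^{\,*}$ be any character with
 $\chi(\kappa)=-1$. Such a character exists, and $\chi^4=1$. We claim that
 $H^1(\Pi,\chi)$ and $H^1(\Pi,\chi^{-1})$ are not both zero. Suppose that they
 are. Let $W$ be the compact $4$-manifold obtained from $X$ by removing small
 cone neighborhoods of the singular points. Its boundary consists of four lens
 spaces. On the two with group $\mZ/3\mZ$ the character $\chi$ is trivial.
 On the other two it is non-trivial, and so it has no cohomology there.
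 Since the characteristic is $3$, we get $h^j(\partial W;\chi^{\pm1})=2$ for
 $0\le j\le3$. By Poincar\'e duality and the sequence of $(W,\partial W)$,
\[
 h^3(W;\chi)=h^1(W,\partial W;\chi^{-1})=h^0(\partial W;\chi^{-1})=2 .
\]
 As $e(W)=-1$, it follows that $h^2(W;\chi)=1$. On the other hand
 $h^3(W,\partial W;\chi)=h^1(W;\chi^{-1})=0$, so $H^2(W;\chi)$ maps onto the
 two-dimensional space $H^2(\partial W;\chi)$. This contradiction proves the
 claim.

 By \eqref{eq-vanishing}, both $D_a$ and $D_b$ vanish for $\chi$ or for
 $\chi^{-1}$. Let $a_0$, $b_0$ be the values of that character at $a$, $b$.
 Then $a_0^2=b_0^2=\pm1$ by \eqref{eq-relation}, and
 $1+a_0b_0=(1-a_0^2)b_0$. If $a_0^2=-1$, the left side lies in $\mF_3$ and the
 right side does not. Hence $a_0^2=1$ and $a_0b_0=-1$. So $\chi=\chi^{-1}$, and
 we may assume that $\chi(a)=1$ and $\chi(b)=-1$.

 A non-zero class in $H^1(\Pi,\chi)$, taken with coefficients in $\mF_3$,
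 defines an affine action of $\Pi$ on $\mF_3$ with linear part $\chi$ and
 without a fixed point. This is a surjection $\sigma\colon\Pi\to\fS_3$ with
 sign $\chi$, under which $a$ is a $3$-cycle and $b$ is a transposition.
 There is also a surjection $\psi\colon\Pi\to\mZ/3\mZ$, and by
 \eqref{eq-relation} we can normalize it so that $\psi(a)=\psi(b)=1$.
 The pair $\varphi=(\sigma,\psi)$ is surjective since $\fS_3$ has no quotient
 of order $3$. It is injective on the local groups at $A_1$, $A_2$, $A_5$,
 because $(\chi,\psi)$ is injective on $L^*/\bar L^*$. It is injective on the
 remaining local group, because $\sigma([a,b])$ is a $3$-cycle.

 Finally, let $\chi'$ be the product of $\chi$ and the non-trivial character of
 $\pi_1(Z)$. Then $\chi'(\kappa)=-1$, so the same argument gives a surjection
 $\sigma'\colon\Pi\to\fS_3$ with sign $\chi'$. The character $\chi'$ does not
 factor through $G$, whose only character of order $2$ is $\chi$. Hence the
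 normal subgroup $\sigma'(\ker\varphi)$ contains a transposition, and it equals
 $\fS_3$.
\end{proof}

 We define $S\to X$ to be the finite normal $G$-cover which extends the
 unramified cover of $X^0$ given by $\varphi$. Since the local groups inject in
 $G$, the preimage of a singular germ $\mC^2/H$ is a disjoint union of $18/|H|$
 germs of $\mC^2$. Thus $S$ is a smooth projective surface with
 $\pi_1(S)=\ker\varphi$. Its canonical class is the pull-back of $K_X$, hence
 ample, and so $S$ is minimal and of general type. We have
\[
 K_S^2=18\cdot\tfrac13=6,\qquad e(S)=-18+(6+9+6+3)=6 ,
\]
 and Noether's formula gives $\chi(\mathcal O_S)=1$. Once we know that
 $H_1(S;\mZ)=\mZ/2\mZ$, it follows that $p_g(S)=q(S)=0$, and the proof of
 Theorem~\ref{thm-main} will be complete.

\medskip

\subsection*{Proof of $H_1(S;\mZ)=\mZ/2\mZ$}

 We keep the notation of Proposition~\ref{prop-cover} and write $\chi$ for the
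 sign of $\sigma$. Put $\Gamma=\ker\varphi$, so that $H_1(S;\mZ)$ is the
 finitely generated group $\Gamma^{ab}$.

\begin{proposition}
\label{prop-H1}
 $\Gamma^{ab}=\mZ/2\mZ$.
\end{proposition}

\begin{proof}
 We begin with the prime $3$. The subgroup $\Pi'=\ker\chi$ is generated by $a$,
 $c=bab^{-1}$ and $d=b^2$. The relation \eqref{eq-relation} and its conjugate by
 $b$ read $ac^2=cd$ and $cda^2=dad$. Hence $a$ and $c$ generate $\Pi'$, and
\[
 ac^2a^2=c^{-1}ac^2\,a\,c^{-1}ac^2 .
\]
 In a quotient of $\Pi'$ in which $ca=ack$ with $k$ central, this becomes
 $a^3c^2k^4=a^3c^2$. So every finite $3$-group which is a quotient of $\Pi'$ is
 abelian. We apply this to $P=\Pi'/\Gamma^3[\Gamma,\Gamma]$, whose order is
 $9\,|\Gamma^{ab}/3\Gamma^{ab}|$. The group $[\Pi,\Pi]$ is the normal closure of
 $[a,b]=ac^{-1}$, and conjugation by $b$ inverts this element in $P$. So the
 image of $[\Pi,\Pi]$ in $P$ has order at most $3$. Since $\Pi'/[\Pi,\Pi]$ has
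 order $6$, we get $|P|\le9$. Thus $\Gamma^{ab}/3\Gamma^{ab}=0$.

 Now let $\ell\neq3$ be a prime, and let $\omega\in\overline{\mF}_\ell$ be a
 primitive cube root of unity. Put $\Delta=\ker(\chi,\psi)$, so that
 $\Delta/\Gamma\cong\mZ/3\mZ$. The subgroup $[\Pi,\Pi]$ has index $2$ in
 $\Delta$, and it is generated by the conjugates of $[a,b]$, which have order
 $3$. Therefore
\begin{equation}
\label{eq-Delta}
 \Delta^{ab}\otimes\mZ[\tfrac13]=\mZ/2\mZ .
\end{equation}
 By Shapiro's lemma,
\[
 \Hom(\Gamma,\overline{\mF}_\ell)
 =\Hom(\Delta,\overline{\mF}_\ell)\oplus H^1(\Delta,\nu)\oplus
  H^1(\Delta,\nu^{-1}),
\]
 where $\nu$ is a non-trivial character of $\Delta/\Gamma$. The representation
 of $\Pi$ induced from $\nu$, or from $\nu^{-1}$, is the direct sum of the three
 representations $U_s$, $s^3=1$, defined by
\[
 a\mapsto s\begin{pmatrix}\omega&0\\0&\omega^2\end{pmatrix},\qquad
 b\mapsto s\begin{pmatrix}0&1\\1&0\end{pmatrix}.
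\]
 They have no invariant vectors. On $U_s$ we have
\[
 \det D_a=\det\begin{pmatrix}1&1-s+s^2\omega\\1-s+s^2\omega^2&1\end{pmatrix}
 =s-1,
\]
 and on $U_1$ we have
\[
 \det D_b=\det\begin{pmatrix}-2\omega&\omega^2\\ \omega&-2\omega^2\end{pmatrix}
 =3 .
\]
 So $H^1(\Pi,U_s)=0$ for all three values of $s$ by \eqref{eq-vanishing}, and
 Shapiro's lemma gives $H^1(\Delta,\nu^{\pm1})=0$. In view of \eqref{eq-Delta}
 we conclude that
 $\Hom(\Gamma,\overline{\mF}_\ell)=\Hom(\mZ/2\mZ,\overline{\mF}_\ell)$.

 We have shown that $\Gamma^{ab}/\ell\Gamma^{ab}$ is zero for every odd prime
 $\ell$ and has order $2$ for $\ell=2$. Hence $\Gamma^{ab}$ is a finite cyclic
 $2$-group. The group $\Delta/\Gamma$ of order $3$ must act trivially on it, so
 $\Gamma^{ab}$ is the $2$-part of $\Delta^{ab}$. By \eqref{eq-Delta} this is
 $\mZ/2\mZ$.
\end{proof}

\bigskip

\end{document}
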